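\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}

\newcommand\bbf{\mathbb F}
\newcommand\hh{\mathcal H_n}
\newcommand\la{\lambda}
\newcommand\binoq[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\wdd[1]{\langle#1\rangle}
\newcommand\ol{\overline}
\newcommand\inv{\operatorname{inv}}
\newcommand\tb[3]{\left(\begin{array}{@{}l@{}}#1\\#2\\#3\end{array}\right)}

\title{A short proof of the Garnir-type relation\\ for tableau homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fayers found a linear relation among the tableau homomorphisms $\hat\phi_A:S^\mu\to M^\la$ for the Iwahori--Hecke algebra of the symmetric group, and used it to rewrite any $\hat\phi_A$ in terms of semistandard homomorphisms. We prove this relation by sorting words and counting inversions. No composition of homomorphisms has to be computed, and the argument applies directly to any two adjacent rows of any partition. The algorithm follows at once, and row removal becomes a corollary.
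\end{abstract}

\section{Introduction}

Fix a field $\bbf$ and an element $q\in\bbf^\times$. Let $W_n$ be the symmetric group on $\{1,\dots,n\}$, and let $\hh$ be its Iwahori--Hecke algebra over $\bbf$, whose generators $T_1,\dots,T_{n-1}$ satisfy the braid relations of type $A$ and $(T_k-q)(T_k+1)=0$. Dipper and James \cite{dj,dj2} attached to each row-standard tableau $A$ of shape $\mu$ and type $\la$ a homomorphism $\hat\phi_A$ from the Specht module $S^\mu$ to the permutation module $M^\la$, and showed that the semistandard tableaux give a basis for the span of these maps. To compute homomorphisms between Specht modules, one needs to expand a given $\hat\phi_A$ in this basis.

Fayers \cite[Theorem 3.1]{f} solved this problem with an explicit Garnir-type relation for tableaux with two rows; some relations of this kind had been obtained earlier by Lyle \cite{l}. Fayers's proof derives formulae for composing tableau homomorphisms, and uses them to factorise the relation as a product of three such homomorphisms. A separate argument \cite[\S4]{f}, involving further compositions and an induction over skew diagrams, then allows rows to be added above and below.

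The purpose of this paper is to replace both stages with one short calculation. We take $q$ to be an indeterminate, write down a sum of words, and multiply it by the row symmetriser $x_\mu$. This has the effect of sorting each row at the cost of a factor $q$ for each inversion, and so the coefficients of the relation can be read off from MacMahon's formula for counting inversions. The other rows take no part in the calculation, so there may be any number of them.

Several ingredients are borrowed. From \cite{f} we keep the idea of starting with three rows $R,S,T$, the middle one too long, and of appealing to the vanishing lemma \cite[Lemma 4.1]{dj}, which we reprove. Establishing a multiple of a relation in characteristic zero, cancelling, and then specialising is the device used for the classical Garnir relations in \cite[Theorem 7.2]{j}. For $q=1$, relations of this kind for Weyl modules appear in the work of Akin, Buchsbaum and Weyman \cite{abw}, and have recently been treated by McDowell \cite{m}. Quantum divided powers and Weyl modules are developed from Yang--Baxter operators by Hashimoto and Hayashi \cite{hh}, and Brundan \cite{b} proves a straightening formula using the product rules of the $q$-Schur category. None of these theories is needed here.

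Section \ref{s:back} fixes notation. Section \ref{s:garnir} contains the relation and its proof. In Section \ref{s:algo} we recover the algorithm and the row removal theorem of \cite{f}.

\section{Background}\label{s:back}

\subsection{Basic definitions}

Our conventions are those of \cite{dj,f}; in particular, permutations and homomorphisms act on the right. Compositions may have zero parts. For a composition $\la$ and a partition $\mu$ of $n$ we use the following notation.

\begin{center}
\begin{tabular}{ll}
$s_k$, $l$&the transposition $(k\ k{+}1)$, and the length function on $W_n$\\
$T_w$&the standard basis element of $\hh$ indexed by $w\in W_n$\\
$W_\la$&the standard Young subgroup\\
$x_\la$, $y_\la$&$\sum_{w\in W_\la}T_w$ and $\sum_{w\in W_\la}(-q)^{-l(w)}T_w$\\
$\mu'$&the conjugate of $\mu$\\
$w_\mu$&the permutation taking the $\mu$-tableau numbered along rows\\
&to the one numbered down columns\\
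$M^\la$, $S^\mu$&the right ideals $x_\la\hh$ and $x_\mu T_{w_\mu}y_{\mu'}\hh$
\end{tabular}
\end{center}

We use three elementary facts about $\hh$, for which see \cite{dj}.
\begin{itemize}
\item[(B1)] If $kw^{-1}<(k+1)w^{-1}$, then $T_wT_k=T_{ws_k}$.
\item[(B2)] The sum of the $T_w$ over a coset $W_\la d$ is $x_\la T_d$, where $d$ is the shortest element of the coset. Similarly the sum over $dW_\la$ is $T_dx_\la$. The elements $x_\la T_d$, one for each coset $W_\la d$, span $M^\la$.
\item[(B3)] If $s_k\in W_\la$, then $T_kx_\la=qx_\la$ and $T_ky_\la=-y_\la$. Hence $x_\la^2=P_\la x_\la$, where $P_\la=\sum_{w\in W_\la}q^{l(w)}$.
\end{itemize}

\subsection{Multisets and quantum binomial coefficients}

All multisets and words are finite and consist of positive integers. We write $C(i)$ for the multiplicity of $i$ in a multiset $C$, and $C\sqcup D$ for the multiset obtained by adding multiplicities. The \emph{content} of a word is the multiset of its letters, and its \emph{type} is the composition listing their multiplicities. We multiply words by concatenation, and set
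\[
\Sigma(C)=\text{the formal sum of all the distinct words with content }C.
\]
An \emph{inversion} of $a=a_1a_2\cdots$ is a pair $h<k$ with $a_h>a_k$, and $\inv(a)$ is the number of inversions.

Put $[r]=1+q+\dots+q^{r-1}$, $[r]!=[1][2]\cdots[r]$ and $C!=\prod_i[C(i)]!$. For an indeterminate $q$, MacMahon's formula \cite[Proposition 1.7.1]{s} states that
\begin{equation}\label{mac}
\sum_{a\text{ of content }C}q^{\inv(a)}=\frac{[\,|C|\,]!}{C!}.
\end{equation}
As usual $\binoq{r+s}r$ is the polynomial $[r+s]!/([r]![s]!)\in\mathbb Z[q]$, which may be evaluated at any $q$. For multisets $C,D$ we define
\[
\beta(C,D)=\prod_i\binoq{C(i)+D(i)}{C(i)}\prod_{i<j}q^{C(j)D(i)}.
\]

\subsection{Words and homomorphisms}

The group $W_n$ acts on words of length $n$ by moving letters: $(aw)_{kw}=a_k$. Let $e^\la$ be the weakly increasing word of type $\la$; its stabiliser is $W_\la$. For a word $a$ of type $\la$, put
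\[
\wdd a=\sum_{w\,:\,e^\la w=a}T_w\in\hh,
\]
and extend $\wdd{\ }$ linearly. This is a version of the usual tabloid notation.

\begin{lemma}\label{words}
Let $\la,\nu$ be compositions of $n$.
\begin{enumerate}
\item $M^\la$ is spanned by the elements $\wdd a$ with $a$ of type $\la$.
\item If $a$ has type $\la$ and $a_k<a_{k+1}$, then $\wdd aT_k=\wdd{as_k}$.
\item If $X$ is a $W_\nu$-stable set of words of type $\la$, then $\sum_{a\in X}\wdd a\in\hh x_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The solutions of $e^\la w=a$ form a coset $W_\la d$, and the solutions of $e^\la w\in X$ form a union of cosets $dW_\nu$; so (B2) gives (1) and (3). In (2), if $e^\la w=a$ then the letters $a_k<a_{k+1}$ stand in positions $kw^{-1}$ and $(k+1)w^{-1}$ of the weakly increasing word $e^\la$. So $kw^{-1}<(k+1)w^{-1}$, and (B1) applies to every term of $\wdd a$.
\end{proof}

A tableau is \emph{row-standard} if its rows are weakly increasing, and \emph{semistandard} if its columns are also strictly increasing. Let $A$ be a row-standard $\mu$-tableau of type $\la$, and write $A^k$ for the content of its $k$th row. Let $1_A$ be the shortest permutation taking $e^\la$ to the word obtained by reading $A$ along successive rows. The \emph{tableau homomorphism} $\phi_A:M^\mu\to M^\la$ sends $x_\mu$ to $\sum_{w\in W_\la1_AW_\mu}T_w$, and $\hat\phi_A$ is its restriction to $S^\mu$. A permutation $w$ lies in $W_\la1_AW_\mu$ exactly when $e^\la w$ is the reading word of some rearrangement of $A$ within its rows. So the definition says that
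\begin{equation}\label{hom}
x_\mu\phi_A=\wdd{\Sigma(A^1)\Sigma(A^2)\cdots}.
\end{equation}
This element lies in $\hh x_\mu$ by Lemma \ref{words}(3), so (B3) gives
\begin{equation}\label{absorb}
(x_\mu\phi_A)\,x_\mu=P_\mu\,(x_\mu\phi_A).
\end{equation}

\section{The Garnir-type relation}\label{s:garnir}

Here is the main theorem. The case $\mu=(m,n-m)$, $p=1$ is \cite[Theorem 3.1]{f}.

\begin{thm}\label{main}
Let $\mu$ be a partition of $n$ and $p\ge1$. Let $R,S,T$ be multisets with
\[
|R|+|S|+|T|=\mu_p+\mu_{p+1},\qquad|S|>\mu_p,
\]
and for each $k\ne p,p+1$ let $F^k$ be a multiset of size $\mu_k$. Let $\mathcal S$ be the set of pairs $(U,V)$ with $U\sqcup V=S$ and $|U|=\mu_p-|R|$. For $(U,V)\in\mathcal S$, let $A[U,V]$ be the row-standard $\mu$-tableau with $R\sqcup U$ in row $p$, with $V\sqcup T$ in row $p+1$, and with $F^k$ in each other row $k$. Then
\[
\sum_{(U,V)\in\mathcal S}\beta(R,U)\,\beta(V,T)\,\hat\phi_{A[U,V]}=0.
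\]
\end{thm}

The hypotheses give $|R|+|T|<\mu_{p+1}\le\mu_p$, so that $0<\mu_p-|R|<|S|$.

We need two lemmas, one for columns and one for rows. The first is contained in \cite[Lemma 4.1]{dj}.

\begin{lemma}\label{cols}
Let $\nu$ be a composition of $n$, some $p$ of whose parts have sum greater than $\mu_1+\dots+\mu_p$. Then $x_\nu\hh y_{\mu'}=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{words}(1) we must show that $\wdd ay_{\mu'}=0$ for each word $a$ of type $\nu$. Cut $a$ into consecutive blocks of lengths $\mu'_1,\mu'_2,\dots$. There are $p$ letters which together occur in $a$ more than $\mu_1+\dots+\mu_p=\sum_c\min(p,\mu'_c)$ times, so one of them occurs twice in the same block. By Lemma \ref{words}(2) and (B3), exchanging unequal adjacent letters of a block only changes the sign of $\wdd ay_{\mu'}$. So we may assume that $a_k=a_{k+1}$ for some $s_k\in W_{\mu'}$. Now $\wdd a\in\hh(1+T_k)$ by Lemma \ref{words}(3), and $(1+T_k)y_{\mu'}=0$.
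\end{proof}

For a word $a$, let $\ol a$ be $q^{\inv(a)}$ times the weakly increasing rearrangement of $a$, and extend this operation linearly.

\begin{lemma}\label{rows}
Suppose $q$ is an indeterminate.
\begin{enumerate}
\item If $f_k$ is a linear combination of words of length $\mu_k$ for each $k$, then
\[
\wdd{f_1f_2\cdots}\,x_\mu=\wdd{\ol{f_1}\;\ol{f_2}\cdots}\,x_\mu.
\]
\item If $C,D$ are multisets of sizes $c,d$, then
\[
\binoq{c+d}c\;\ol{\Sigma(C)\Sigma(D)}=\beta(C,D)\;\ol{\Sigma(C\sqcup D)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that each $f_k$ is a word. If $s_h\in W_\mu$ and $a_h<a_{h+1}$, then
\[
\wdd{as_h}x_\mu=\wdd aT_hx_\mu=q\wdd ax_\mu.
\]
So putting an adjacent decreasing pair of letters of some $f_k$ in order, which removes exactly one inversion, contributes a factor $q$. Repeat this until every $f_k$ is sorted.

(2) If $a,b$ have contents $C,D$, then $\inv(ab)=\inv(a)+\inv(b)+\sum_{i<j}C(j)D(i)$. So by \eqref{mac}, each side is the weakly increasing word of content $C\sqcup D$ multiplied by
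\[
\frac{[c+d]!}{C!\,D!}\prod_{i<j}q^{C(j)D(i)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
G=\sum_{(U,V)\in\mathcal S}\beta(R,U)\beta(V,T)\,x_\mu\phi_{A[U,V]}\in\hh.
\]
Since $x_\mu T_{w_\mu}y_{\mu'}$ generates $S^\mu$, we have to show that $GT_{w_\mu}y_{\mu'}=0$. The coefficient of each $T_w$ in this product is the value at $q$ of a Laurent polynomial over $\mathbb Z$ which does not depend on $\bbf$ or $q$. So we may assume that $q$ is an indeterminate and $\bbf=\mathbb Q(q)$; in particular $P_\mu\ne0$.

Let $f=\Sigma(F^1)\cdots\Sigma(F^{p-1})$ and $g=\Sigma(F^{p+2})\Sigma(F^{p+3})\cdots$, and set
\[
z=\wdd{f\,\Sigma(R)\Sigma(S)\Sigma(T)\,g},\qquad\nu=(\mu_1,\dots,\mu_{p-1},|R|,|S|,|T|,\mu_{p+2},\dots).
\]
Then $z\in\hh x_\nu$ by Lemma \ref{words}(3). As $|S|>\mu_p$, Lemma \ref{cols} applies to the parts $\mu_1,\dots,\mu_{p-1},|S|$ of $\nu$, and gives $z\hh y_{\mu'}=0$.

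Cutting each word of content $S$ after its first $\mu_p-|R|$ letters gives $\Sigma(S)=\sum_{\mathcal S}\Sigma(U)\Sigma(V)$. Hence
\begin{align*}
\binoq{\mu_p}{|R|}\binoq{\mu_{p+1}}{|T|}\,zx_\mu
&=\binoq{\mu_p}{|R|}\binoq{\mu_{p+1}}{|T|}\sum_{(U,V)\in\mathcal S}\wdd{f\cdot\Sigma(R)\Sigma(U)\cdot\Sigma(V)\Sigma(T)\cdot g}\,x_\mu\\
&=\sum_{(U,V)\in\mathcal S}\beta(R,U)\beta(V,T)\,\wdd{f\cdot\Sigma(R\sqcup U)\cdot\Sigma(V\sqcup T)\cdot g}\,x_\mu\\
&=P_\mu G,
\end{align*}
where the second equality is Lemma \ref{rows} applied to rows $p$ and $p+1$, and the third comes from \eqref{hom} and \eqref{absorb}. So $G\in z\hh$, and therefore $GT_{w_\mu}y_{\mu'}\in z\hh y_{\mu'}=0$.
\end{proof}

\begin{rmk}
Although we divided by $P_\mu$, what we have proved is an identity over $\mathbb Z[q,q^{-1}]$. So the theorem holds for every invertible $q$ in every commutative ring, including $q=-1$.
\end{rmk}

\section{Semistandardising a homomorphism}\label{s:algo}

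\subsection{The algorithm}

Let $\mathcal V(\mu,\la)$ be the vector space whose basis is the set of row-standard $\mu$-tableaux of type $\la$. We call a sum $\sum_{\mathcal S}\beta(R,U)\beta(V,T)A[U,V]$ as in Theorem \ref{main} a \emph{Garnir element}. The theorem says that the linear map $A\mapsto\hat\phi_A$ kills every Garnir element. The choice of Garnir element in the next proof is the one made in \cite[\S5]{f}.

\begin{propn}\label{algo}
Modulo Garnir elements, every tableau $A\in\mathcal V(\mu,\la)$ is a linear combination of semistandard tableaux. Hence $\hat\phi_A$ is the corresponding linear combination of semistandard homomorphisms.
\end{propn}

\begin{proof}
If $A$ is not semistandard, choose $p,c$ such that the $(p,c)$-entry $j$ of $A$ is at least as large as the $(p+1,c)$-entry. Write $A^p=R\sqcup U_0$, where $R$ consists of the entries less than $j$, and $A^{p+1}=V_0\sqcup T$, where $T$ consists of the entries greater than $j$. Then $|U_0|\ge\mu_p-c+1$ and $|V_0|\ge c$, so $S=U_0\sqcup V_0$ has size greater than $\mu_p$. Taking $F^k=A^k$ for the other rows, we obtain a Garnir element in which $A=A[U_0,V_0]$ occurs.

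Each entry of $R$ is less than each entry of $U_0$, and each entry of $V_0$ is less than each entry of $T$, so the coefficient of $A$ is $1$. Moreover $U_0$ consists of the $|U_0|$ largest entries of $S$, so every other $U$ has a smaller sum. Thus we can replace $A$ by a combination of tableaux $B$ for which $\sum_kk\sum_{i\in B^k}i$ is larger than it is for $A$. There are only finitely many tableaux of shape $\mu$ and type $\la$, so repeating this step eventually leaves only semistandard tableaux.
\end{proof}

\begin{eg}
Take $\mu=(3,3,2)$, $p=2$, $F^1=\{1,1,1\}$, $R=\emptyset$, $S=\{2,2,3,4\}$ and $T=\{3\}$. Then $V$ is $\{2\}$, $\{3\}$ or $\{4\}$, and $\beta(V,T)$ is $1$, $[2]$ or $q$ respectively. Writing each tableau in place of its homomorphism, we obtain the semistandard expansion
\[
\tb{1\;1\;1}{2\;3\;4}{2\;3}=-[2]\tb{1\;1\;1}{2\;2\;4}{3\;3}-q\tb{1\;1\;1}{2\;2\;3}{3\;4}.
\]
\end{eg}

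\subsection{Row removal}

The algorithm did not require row removal, but we can now deduce the row removal theorem \cite[Theorem 5.1]{f} as well. For this, and only for this, we use the theorem of Dipper and James \cite[Corollary 8.7]{dj2} that the maps $\hat\phi_A$, for $A$ a semistandard $\mu$-tableau of type $\la$, are linearly independent.

\begin{cory}
Let $A_1,\dots,A_r$ be row-standard $\mu$-tableaux of type $\la$ which agree outside an interval $I$ of rows, and let $\tilde A_i$ be the tableau formed by the rows of $A_i$ in $I$. If $c_1,\dots,c_r\in\bbf$ satisfy $\sum_ic_i\hat\phi_{\tilde A_i}=0$, then $\sum_ic_i\hat\phi_{A_i}=0$.
\end{cory}

\begin{proof}
The $\tilde A_i$ have a common shape and type. By Proposition \ref{algo}, $\sum_ic_i\tilde A_i$ is a combination of Garnir elements plus a combination of semistandard tableaux. The latter gives the zero homomorphism, so it is zero by linear independence. Restoring the rows outside $I$ turns each Garnir element into a Garnir element of shape $\mu$, since the coefficients do not involve the $F^k$. So $\sum_ic_iA_i$ is a combination of Garnir elements, and Theorem \ref{main} applies.
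\end{proof}

\begin{thebibliography}{ABW}

\bibitem[ABW]{abw} K.~Akin, D.~Buchsbaum and J.~Weyman, Schur functors and Schur complexes, \emph{Adv.\ Math.} \textbf{44} (1982), 207--278.

\bibitem[B]{b} J.~Brundan, The $q$-Schur category and polynomial tilting modules for quantum $GL_n$, arXiv:2407.07228.

\bibitem[DJ1]{dj} R.~Dipper and G.~James, Representations of Hecke algebras of general linear groups, \emph{Proc.\ London Math.\ Soc.\ (3)} \textbf{52} (1986), 20--52.

\bibitem[DJ2]{dj2} R.~Dipper and G.~James, $q$-tensor space and $q$-Weyl modules, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{327} (1991), 251--282.

\bibitem[F]{f} M.~Fayers, An algorithm for semistandardising homomorphisms, \emph{J.\ Algebra} \textbf{364} (2012), 38--51; arXiv:1109.4522.

\bibitem[HH]{hh} M.~Hashimoto and T.~Hayashi, Quantum multilinear algebra, \emph{T\^ohoku Math.\ J.} \textbf{44} (1992), 471--521.

\bibitem[J]{j} G.~James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Mathematics \textbf{682}, Springer, 1978.

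\bibitem[L]{l} S.~Lyle, On homomorphisms indexed by semistandard tableaux, arXiv:1101.3192.

\bibitem[M]{m} E.~McDowell, An explicit construction of the Weyl module as a quotient of symmetric tensors by dual Garnir relations, arXiv:2508.14788.

\bibitem[S]{s} R.~Stanley, \emph{Enumerative combinatorics}, Volume 1, second edition, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
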